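# Johari-Goldstein relaxation in glass-electrets as a measure of cooperativity

Claude

*Autonomous unpublished manuscript*

Vitrifying a dipolar liquid in a strong dc field has been found to raise the dielectric strength of its Johari-Goldstein relaxation, and additional islands of mobility were suggested as the cause. Here we derive the loss spectrum of such a glass-electret. For rigid dipoles with uncorrelated axes but arbitrarily cooperative dynamics, frozen at a single temperature, the result is exact at every field and frequency, both along and across the poling direction. It shows that any sizable change of the loss must be an increase, and that the increase needs no additional islands. The effect measures the four-point susceptibility of the normal glass with a known prefactor, whereas existing dielectric methods give a lower bound or a scaling estimate. We also treat flexible molecules and correlated dipole axes.

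The linear dielectric loss of a glass tells how fast its dipoles move, but not how many of them move together. That information lies in the four-point susceptibility $\chi_4$, which describes the fluctuations of the overlap between a configuration and an earlier one [1]. In molecular glass formers it has been reached only indirectly. The temperature derivative of the linear response gives a lower bound [2]. Nonlinear susceptibilities are tied to the correlation volume by scaling laws containing an unknown function [3,4], or are calculated within specific double-well models [5,6]. A recent survey compares only normalized numbers of correlated molecules, because the absolute values remain uncertain [7].

These methods mainly address the $\alpha$ relaxation. For the Johari-Goldstein (JG) $\beta$ relaxation, even the number of participating molecules is disputed. One view confines the process to islands of mobility [8,9]. Another ascribes it to small-angle motions of all molecules [10]. Simulations of model molecules find large-angle jumps and uneven participation [11].

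Lunkenheimer *et al.* [12] approached this problem by cooling two epoxy compounds, DGEBA and TPMTGE, in a field of 167 kV/cm. After the field was removed, the resulting glass-electrets had a larger JG strength than the normal glasses. No change of relaxation time or width was needed to fit the spectra. The authors speculated that the enforced alignment promotes islands of mobility. To our knowledge, no theory of the effect has been given.

What fixes the sign and size of the change, and what does it reveal about the JG process? We answer these questions analytically. No new measurements or simulations are reported, and the proofs are given in the Supplemental Material (SM).

We consider $N$ rigid dipoles $\mu\mathbf u_i(t)$, with $|\mathbf u_i|=1$, in a volume $V=Nv$. They may be molecules or polar groups, and $\mu$ is an effective moment that includes the local-field correction. We make three assumptions.

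**(A)** The liquid is in equilibrium with the field $E\hat{\mathbf z}$ at a temperature $T_f$. Its configuration at that point determines the glass state.

**(B)** During the measurement, at temperature $T$ and zero dc field, the motions within this state are stationary and obey the fluctuation-dissipation theorem.

**(C)** Without a field, the axes of different dipoles are uncorrelated. Precisely, the statistics is unchanged if the entire history of any one dipole is turned by a fixed rotation.

Assumption (A) is the usual fictive-temperature description. It is best met by annealing in the field at $T_f$ and then quenching. Assumption (C) extends Onsager's neglect of orientational correlations [13] to the dynamics, and we relax it below. It leaves open which dipoles move, when, by what angle, and together with which others.

Let $\mathbf e_i$ be the direction of dipole $i$ at the moment of freezing. Its overlap with this direction is $q_i(t)=\mathbf e_i\cdot\mathbf u_i(t)$, and $Q=\sum_i q_i$. For two fluctuating quantities in a given glass state we write

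$$[A,B]=\frac{\omega}{2\varepsilon_0Vk_BT}\int_{-\infty}^{\infty}dt\,\cos(\omega t)\,\langle\delta A(t)\,\delta B(0)\rangle. \qquad (1)$$

An overbar denotes the average over configurations frozen *without* field. Besides its loss $\varepsilon_n''(\omega)$, the normal glass has the spectra

$$\chi_4''(\omega)=\mu^2\,\overline{[Q,Q]},\qquad \chi_{\rm self}''(\omega)=\mu^2\sum_i\overline{[q_i,q_i]}. \qquad (2)$$

The first is the frequency-resolved four-point susceptibility at fixed initial configuration [1,14], in units of permittivity. The second is its single-particle part. We form the ratios

$$\sigma(\omega)=\frac{\chi_{\rm self}''}{3\varepsilon_n''},\qquad n(\omega)=\frac{\chi_4''}{\chi_{\rm self}''}. \qquad (3)$$

Here $\sigma$ lies between 0 and 1 and measures the angular amplitude. For two-site jumps by an angle $\varphi$ it equals $\sin^2(\varphi/2)$. The ratio $n$ counts dynamically correlated dipoles. It equals 1 for independent motion and cannot exceed $N_c$ if each dipole is correlated with at most $N_c-1$ others.

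Our main result concerns the relative change of the loss, $\delta=\varepsilon''_{\rm electret}/\varepsilon_n''-1$, parallel and perpendicular to the poling field. Under (A)–(C), for all $E$, $\omega$, and $T$,

$$\delta_\parallel=(3\sigma-1)\,S+3\sigma(n-1)\,L^2, \qquad (4)$$

$$\delta_\perp=-\tfrac12(3\sigma-1)\,S. \qquad (5)$$

With $x=\mu E/k_BT_f$, the polar order parameter is $L=\coth x-1/x$ and the quadrupolar one is $S=1-3L/x$. For $x\ll1$, $L\approx x/3$ and $S\approx x^2/15$. The derivation is in SM Secs. 1 and 2.

The terms in $S$ only redistribute loss among the three directions, as in the Maier-Meier theory of nematics [15]. The term in $L^2$ is collective. In the normal glass, the dipole changes in a cooperative event point in random directions. In the electret, every dipole that leaves its frozen direction lowers the polarization on average, so these changes add coherently. A uniform probing field thus acts on the overlap $Q$, realizing the coupling introduced theoretically in Ref. [1]. Related symmetry arguments for spin glasses connect the remanent magnetization to the mean overlap [16], and the static cubic response to the spin-glass susceptibility (see Ref. [3]).

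Equations (4) and (5) and their derivation have four consequences (SM Secs. 2 and 3).

*(i) A sizable effect is always an increase.* Whatever the dynamics,

$$\delta_\parallel\ge 2S-3L^2\approx-x^2/5, \qquad (6)$$

whereas $\delta_\parallel$ grows without limit with $n\sigma$. In weak fields it is positive when $\sigma(5n-2)>1$ and negative when $\sigma(5n-2)<1$. Independent two-site jumps by less than $70.5^\circ$ therefore give a decrease, opposite to the observation [12].

*(ii) A sizable increase requires cooperativity.* Independent dipoles obey $-S\le\delta_\parallel\le2S$. If $\delta_\parallel>2S$, then

$$n\ge1+\frac{\delta_\parallel-2S}{3L^2}, \qquad (7)$$

and this bound is attained for every integer $n\ge2$. The total orientational relaxation strength of the liquid at $T_f$ is $\Delta\varepsilon=\mu^2/(3\varepsilon_0vk_BT_f)$. In terms of this quantity, the correlated volume satisfies

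$$nv\ge\delta_\parallel V_E,\qquad V_E=\frac{k_BT_f}{\varepsilon_0\Delta\varepsilon E^2}. \qquad (8)$$

The right-hand side contains only macroscopic observables.

*(iii) The effect determines $\chi_4''$.* Inverting Eqs. (4) and (5) gives

$$\sigma=\frac13-\frac{2\delta_\perp}{3S},\qquad \frac{\chi_4''}{\varepsilon_n''}=3\sigma+\frac{\delta_\parallel+2\delta_\perp}{L^2}. \qquad (9)$$

The usual parallel-plate geometry is nearly sufficient on its own. In weak fields,

$$\frac{\delta_\parallel}{L^2}+\frac35\;\le\;\frac{\chi_4''}{\varepsilon_n''}\;\le\;\frac{\delta_\parallel}{L^2}+\frac95. \qquad (10)$$

The relative uncertainty vanishes as $n\sigma$ grows.

*(iv) Alignment creates no islands.* The number and size of the mobile regions, their barriers, and their jump angles have exactly the same distribution in the electret as in the normal glass.

To set the scale, take $E=167$ kV/cm and $T_f=255$ K, as for DGEBA [12], together with the illustrative values $\Delta\varepsilon=7$ and $v=0.5$ nm³. Then $x^2=3v/V_E\approx7.4\times10^{-3}$ and $V_E\approx200$ nm³. The loss cannot fall by more than 0.15%, and independent dipoles cannot raise it by more than 0.10%. Each percent of enhancement requires a correlated volume of at least 2 nm³, or about four molecules.

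Equation (4) also accounts for the spectral form reported in Ref. [12]. If $\sigma$ and $n$ are constant across the JG peak, the peak is multiplied by a constant and keeps its position and width. A process consisting of independent motions is almost unaffected, as observed for the $\gamma$ relaxation of TPMTGE. The change seen in the $\gamma$ region of DGEBA would require either correlated motion or a departure from our assumptions.

Does an increase nevertheless favor islands of mobility? Consider groups of $n$ dipoles that jump together between two states, with a fraction $c$ of all groups mobile (SM Sec. 4). Table I lists two such glasses with the same distribution of barriers and asymmetries. Their normal spectra coincide at all frequencies and temperatures. Their values of $\delta_\parallel$ differ by only $x^4/280\approx2\times10^{-7}$ at the field considered above. The experiment of Ref. [12] therefore cannot distinguish the two pictures.

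TABLE I. Two glasses with the same normal spectrum and, to order $x^2$, the same longitudinal electret effect.

| | $c$ | $\sigma$ | $\varphi$ | $n$ | $\delta_\parallel$ | $\delta_\perp$ |
|---|---|---|---|---|---|---|
| Islands | 1/16 | 1/2 | $90^\circ$ | 7 | $31x^2/30$ | $-S/4$ |
| All molecules | 1 | 1/32 | $\approx20^\circ$ | 106 | $31x^2/30$ | $+29S/64$ |

The transverse effect, however, has opposite signs in the two cases. The difference is about $3\times10^{-4}$ at 167 kV/cm and $3\times10^{-3}$ at 500 kV/cm. This test does not rely on two-state dynamics. If every dipole stays within $35^\circ$ of its frozen direction, the total transverse relaxation strength of the glass must increase (SM Sec. 3). A decrease thus proves that larger excursions occur.

Finally, we relax the assumptions in two ways. First, the units may be flexible molecules or clusters with arbitrary internal correlations. An exact formula still holds (SM Sec. 2). The field can now favor the more polar conformations, which may also be more or less mobile. This selection is the only route within the theory to the structural change proposed in Ref. [12], and it can invalidate (i)–(iv) and the transverse sign test. At order $E^2$, however, it is isotropic. It cancels from $\delta_\parallel-\delta_\perp$, while the collective term remains (SM Sec. 5).

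Second, for rigid dipoles, (C) may be replaced by overall isotropy and symmetry under reversal of any one dipole. This admits steric alignment of neighbors and rigid rotation of clusters. To order $x^2$ we then find

$$\delta_\parallel+2\delta_\perp=x^2(\tilde n-1), \qquad (11)$$

where $\tilde n$ is the analog of $n$ for the tensor overlap $\sum_i\mathbf e_i\otimes\mathbf u_i$. For a glass made of independent regions, Eq. (8) survives as a bound on their volume, with an extra factor 5/11 on the right (SM Sec. 6).

In summary, we have derived a law for the electret effect that gives its sign, magnitude, spectral form, and anisotropy. The enhancement of the JG loss can arise from cooperative motion alone, without any change in the number of mobile molecules. For rigid dipoles with uncorrelated axes, linear measurements on an electret give the absolute four-point susceptibility of a secondary relaxation. We have not fitted the data of Ref. [12]. Both epoxies are flexible, and we have neglected gradual freezing, space charge, and long-range dipolar correlations. Whether the collective term dominates in these two materials therefore remains to be tested. If it does, almost all of the enhancement will be absent across the poling direction, whereas additional islands would raise the loss equally in all directions.

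---

[1] S. Franz and G. Parisi, J. Phys.: Condens. Matter **12**, 6335 (2000).

[2] L. Berthier *et al.*, Science **310**, 1797 (2005).

[3] J.-P. Bouchaud and G. Biroli, Phys. Rev. B **72**, 064204 (2005).

[4] S. Albert *et al.*, Science **352**, 1308 (2016).

[5] F. Ladieu, C. Brun, and D. L'Hôte, Phys. Rev. B **85**, 184207 (2012).

[6] G. Diezemann, arXiv:1203.1785; arXiv:2208.07680.

[7] A. Loidl, P. Lunkenheimer, and K. Samwer, arXiv:2611.19883.

[8] G. P. Johari and M. Goldstein, J. Chem. Phys. **53**, 2372 (1970).

[9] G. P. Johari, J. Phys. Chem. B **123**, 3010 (2019).

[10] M. Vogel and E. Rössler, J. Chem. Phys. **114**, 5802 (2001).

[11] D. Fragiadakis and C. M. Roland, arXiv:1203.2127; arXiv:1703.08213.

[12] P. Lunkenheimer, F. Humann, D. Reuter, K. Geirhos, A. Loidl, and G. P. Johari, Phys. Rev. Materials **3**, 112601(R) (2019).

[13] L. Onsager, J. Am. Chem. Soc. **58**, 1486 (1936).

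[14] L. Berthier and R. L. Jack, Phys. Rev. E **76**, 041509 (2007).

[15] W. Maier and G. Meier, Z. Naturforsch. A **16**, 262 (1961).

[16] D. A. Huse, Phys. Rev. B **40**, 304 (1989).

# Supplemental Material

## 1. The electret ensemble

We allow for flexible units from the start. Unit $i$ has moment $\mathbf m_i(t)$, which equals $\mu_i\mathbf e_i$ at freezing. Put $\mathbf M=\sum_i\mathbf m_i$, $x_i=\mu_iE/k_BT_f$, $L_i=L(x_i)$, and $S_i=S(x_i)$.

The bracket (1) is bilinear, and it is symmetric by stationarity. Since $[A,A]$ is proportional to a power spectrum, it is nonnegative. Hence

$$2\,|[A,B]|\le[A,A]+[B,B]. \qquad (S1)$$

By (B), the loss of a given glass state along a unit vector $\mathbf k$ is $[\mathbf k\cdot\mathbf M,\mathbf k\cdot\mathbf M]$. By (A), the field multiplies the statistical weight of the frozen configuration by $W=\exp(\sum_ix_i\,\mathbf e_i\cdot\hat{\mathbf z})$. For a given frozen configuration it does not affect the dynamics during the measurement. The loss of the electret is therefore

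$$\varepsilon''_{\mathbf k}=\overline{W\,[\mathbf k\cdot\mathbf M,\mathbf k\cdot\mathbf M]}\;\big/\;\overline W. \qquad (S2)$$

Let $\mathsf A_i$ be the positive semidefinite $3\times3$ matrix with Cartesian elements $[m_{i\lambda},m_{i\nu}]$. Define $a_i=\mathrm{tr}\,\mathsf A_i$ and $b_{ij}=[\mathbf e_i\cdot\mathbf m_i,\mathbf e_j\cdot\mathbf m_j]$. Since $b_{ii}=\mathbf e_i\cdot\mathsf A_i\mathbf e_i$,

$$0\le b_{ii}\le a_i. \qquad (S3)$$

## 2. Derivation of Eqs. (4) and (5)

By (C), neither average in Eq. (S2) changes if we replace $\mathbf e_i$ and $\mathbf m_i(t)$ by $R_i\mathbf e_i$ and $R_i\mathbf m_i(t)$, where the $R_i$ are independent, uniformly distributed rotations. We average over the $R_i$ first, at a fixed glass state.

The weight becomes $\prod_i\exp(x_i\,\mathbf e_i\cdot R_i^{-1}\hat{\mathbf z})$, with mean

$$Z=\prod_i\frac{\sinh x_i}{x_i}.$$

Because the weight factorizes, the $R_i$ remain independent in the normalized weighted average, which we denote by $\langle\cdot\rangle_R$. The measured moment becomes $\sum_i\mathbf k_i\cdot\mathbf m_i(t)$, with the time-independent vectors $\mathbf k_i=R_i^{-1}\mathbf k$. By bilinearity, only their first two moments are needed.

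For $\mathbf k=\hat{\mathbf z}$, the vector $\mathbf k_i$ has a density proportional to $\exp(x_i\,\mathbf e_i\cdot\mathbf k_i)$ on the unit sphere. Its component along $\mathbf e_i$ has mean $L_i$ and mean square $1-2L_i/x_i=(1+2S_i)/3$. Axial symmetry then gives

$$\langle\mathbf k_i\rangle_R=L_i\mathbf e_i,\qquad \langle\mathbf k_i\otimes\mathbf k_i\rangle_R=\frac{1-S_i}{3}\,\mathsf 1+S_i\,\mathbf e_i\otimes\mathbf e_i. \qquad (S4)$$

For $\mathbf k\perp\hat{\mathbf z}$, note that the weight is unchanged if $R_i$ is followed by a rotation about $\hat{\mathbf z}$. Thus the mean of $\mathbf k_i$ vanishes and all transverse directions are equivalent. The second moments for three orthogonal directions add up to $\mathsf 1$, so

$$\langle\mathbf k_i\rangle_R=0,\qquad \langle\mathbf k_i\otimes\mathbf k_i\rangle_R=\frac{2+S_i}{6}\,\mathsf 1-\frac{S_i}{2}\,\mathbf e_i\otimes\mathbf e_i. \qquad (S5)$$

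We now expand $\sum_{ij}[\mathbf k_i\cdot\mathbf m_i,\mathbf k_j\cdot\mathbf m_j]$. The terms with $i=j$ involve the second moments, and those with $i\ne j$ involve products of first moments. This gives

$$\varepsilon''_\parallel=\frac{1}{\overline Z}\;\overline{Z\Big\{\sum_i\Big(\frac{1-S_i}{3}a_i+S_ib_{ii}\Big)+\sum_{i\ne j}L_iL_jb_{ij}\Big\}}, \qquad (S6)$$

$$\varepsilon''_\perp=\frac{1}{\overline Z}\;\overline{Z\sum_i\Big(\frac{2+S_i}{6}a_i-\frac{S_i}{2}b_{ii}\Big)}. \qquad (S7)$$

At $E=0$ both reduce to $\varepsilon_n''=\sum_i\overline{a_i}/3$.

For rigid dipoles $x_i=x$, so $Z$ is a constant and cancels. By Eqs. (2) and (3),

$$\sum_i\overline{b_{ii}}=3\sigma\varepsilon_n'',\qquad \sum_{i\ne j}\overline{b_{ij}}=3\sigma(n-1)\varepsilon_n''.$$

Substitution yields Eqs. (4) and (5).

Now let $F$ be any property of the glass state that is unchanged by the rotations $R_i$. For rigid dipoles the same averaging gives $\overline{WF}/\overline W=\overline F$. This also holds for every function of $F$, so the distribution of $F$ is unchanged. This proves (iv).

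## 3. Bounds

The Langevin function is concave for $x\ge0$, with $L(0)=0$ and $L'(0)=1/3$. Hence $L'\le L/x\le1/3$, and in particular $S\ge0$. The identity $L'=1-L^2-2L/x$ gives $L^2-S=L/x-L'\ge0$.

Equation (S3) gives $0\le\sigma\le1$, and $[Q,Q]\ge0$ gives $n\ge0$. If each $i$ has $b_{ij}\ne0$ for at most $N_c-1$ other units, Eq. (S1) gives $\sum_{ij}b_{ij}\le N_c\sum_ib_{ii}$, so $n\le N_c$.

Since $\chi_4''/\varepsilon_n''=3\sigma n$, Eq. (4) can be written as

$$L^2\,\frac{\chi_4''}{\varepsilon_n''}=\delta_\parallel+S+3\sigma(L^2-S).$$

At any field, therefore,

$$\delta_\parallel+S\;\le\;L^2\,\frac{\chi_4''}{\varepsilon_n''}\;\le\;\delta_\parallel+3L^2-2S. \qquad (S8)$$

With $S/L^2\to3/5$ this is Eq. (10). The right inequality and $\chi_4''\ge0$ give Eq. (6). The left inequality gives $\delta_\parallel\le3L^2n\le nx^2/3=nv/V_E$, which is Eq. (8).

The first term of Eq. (4) lies between $-S$ and $2S$. Thus $\delta_\parallel>2S$ forces $n>1$, and then $\sigma\le1$ gives Eq. (7). Equality holds for the model of Sec. 4 with $\varphi=180^\circ$.

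For the small-angle test we use the sum rule

$$\frac2\pi\int_0^\infty[A,A]\,\frac{d\omega}{\omega}=\frac{\mathrm{Var}\,A}{\varepsilon_0Vk_BT}.$$

Suppose each dipole stays within an angle $\theta\le90^\circ$ of $\mathbf e_i$. Let $\mathbf u$ and $\mathbf u'$ be independent samples of its direction, at polar angles $\vartheta,\vartheta'\le\theta$ from $\mathbf e_i$. Then

$$|q-q'|=2\sin\frac{\vartheta+\vartheta'}{2}\,\Big|\sin\frac{\vartheta-\vartheta'}{2}\Big|\le\sin\theta\;|\mathbf u-\mathbf u'|.$$

Squaring and averaging gives $\mathrm{Var}\,q_i\le\sin^2\theta\,\sum_\lambda\mathrm{Var}\,u_{i\lambda}$. Integrating Eq. (S7) over frequency then shows that the total transverse strength changes by a relative amount of at least $(1-3\sin^2\theta)S/2$. This is positive for $\theta\le35^\circ$.

## 4. Two-state model

Divide the dipoles into independent groups of $n_0$. A fraction $c$ of the groups switch between two states, and the others are immobile in the glass. The two directions of each mobile dipole enclose an angle $\varphi$. At zero field, each such pair of directions, and each immobile dipole, is oriented independently and uniformly, so (C) holds. The relaxation time $\tau$ and the occupation probabilities $p$ and $1-p$ may vary arbitrarily between groups, independently of these orientations.

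Let $\eta(t)=0$ when a group is in the state in which it froze, and $\eta(t)=1$ otherwise. With $s=\sin^2(\varphi/2)$,

$$\mathbf u_i=\mathbf e_i+\eta\,\mathbf d_i,\qquad |\mathbf d_i|^2=4s,\qquad \mathbf e_i\cdot\mathbf d_i=-2s.$$

Within a group, $a_i=4\mu^2s\,[\eta,\eta]$ and $b_{ij}=4\mu^2s^2[\eta,\eta]$. Between groups, $b_{ij}=0$. Hence $\sigma=s$ and $n=n_0$ at all frequencies.

The autocovariance of $\eta$ is $p(1-p)e^{-|t|/\tau}$, so

$$\varepsilon_n''=\Delta\varepsilon\,\frac{T_f}{T}\,c\,s\;\overline{4p(1-p)\frac{\omega\tau}{1+\omega^2\tau^2}}, \qquad (S9)$$

where the average runs over mobile groups. Expanding Eq. (4) gives

$$\delta_\parallel=\frac{x^2}{15}\big\{(5n_0-2)s-1\big\}+O(x^4). \qquad (S10)$$

Both glasses in Table I have $cs=1/32$ and $(5n_0-2)s=33/2$. By Eq. (4), their values of $\delta_\parallel$ differ by exactly $(45S-27L^2)/32$. With $S=x^2/15-2x^4/315+\dots$ and $L^2=x^2/9-2x^4/135+\dots$, this equals $x^4/280+O(x^6)$.

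## 5. Flexible units

Put $h=E/k_BT_f$ and expand Eqs. (S6) and (S7) to order $h^2$. The factor $Z=1+h^2\sum_i\mu_i^2/6+\dots$ adds the same selection term to both,

$$\frac{h^2}{18}\,\mathrm{Cov}\Big(\sum_i\mu_i^2,\ \sum_ja_j\Big),$$

where the covariance refers to the zero-field ensemble. This term cancels in the difference:

$$\varepsilon''_\parallel-\varepsilon''_\perp=\frac{h^2}{9}\sum_{ij}\overline{\mu_i\mu_jb_{ij}}-\frac{h^2}{90}\sum_i\overline{\mu_i^2(3a_i+b_{ii})}+O(h^4). \qquad (S11)$$

The first sum is the spectrum of the overlap $\sum_i\mu_i\mathbf e_i\cdot\mathbf m_i(t)$. The second contains single-unit quantities only.

A bound also holds with no restriction on orientational correlations inside a region. Let the glass consist of independent, statistically isotropic regions, and take these as the units. Then (C) holds automatically and $b_{ij}=0$ for $i\ne j$. In term $i$ of Eq. (S6), the factors of $Z$ from other regions cancel, and the remaining denominator is at least 1. If all $x_i\le y$, Eq. (S3) gives

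$$1+\delta_\parallel\le\frac{\sinh y}{y}\,\{1+2S(y)\}=3\int_0^1\zeta^2\cosh(y\zeta)\,d\zeta=1+\frac{3y^2}{10}+\dots \qquad (S12)$$

Here we used that the integral increases with $y$. For regions of at most $N_c$ rigid dipoles one may take $y=N_cx$. A given increase thus still requires a minimum region size, although the bound is now quadratic in $N_c$.

## 6. Correlated dipole axes

Consider rigid dipoles. In place of (C), assume invariance under a common rotation of all dipoles and under reversal of the history of any single dipole.

Odd powers of $x$ in Eq. (S2) then vanish. At second order, the average of $[m_{i\lambda},m_{j\lambda}]\,e_{lz}e_{l'z}$ survives the reversals only if the unit indices occur in pairs. Therefore

$$\varepsilon''_\lambda-\varepsilon_n''=\frac{x^2}{2}\sum_{i,l}\mathrm{Cov}\big((\mathsf A_i)_{\lambda\lambda},\,e_{lz}^2\big)+x^2\sum_{i\ne j}\overline{e_{iz}e_{jz}[m_{i\lambda},m_{j\lambda}]}+O(x^4), \qquad (S13)$$

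and again $\varepsilon_n''=\sum_i\overline{a_i}/3$.

After summation over $\lambda$, the brackets are scalars. Isotropy then replaces $e_{lz}^2$ by $1/3$, which removes the first term. It also replaces $e_{iz}e_{jz}$ by $\mathbf e_i\cdot\mathbf e_j/3$. Define

$$Q_{\nu\lambda}=\sum_ie_{i\nu}m_{i\lambda},\qquad \tilde n=\sum_{\nu\lambda}\overline{[Q_{\nu\lambda},Q_{\nu\lambda}]}\Big/\sum_i\overline{a_i}.$$

The terms with $i=j$ contribute 1 to $\tilde n$. The summed right-hand side of Eq. (S13) is thus $x^2(\tilde n-1)\varepsilon_n''$, which proves Eq. (11).

Now let the glass consist of independent regions of at most $N_c$ dipoles. Only pairs within a region contribute to Eq. (S13). Isotropic averaging gives

$$\overline{(\mathsf A_i)_{zz}\,e_{lz}^2}=\tfrac1{15}\,\overline{a_i+2\,\mathbf e_l\cdot\mathsf A_i\mathbf e_l}\le\tfrac15\,\overline{a_i}.$$

For $\lambda=z$, each covariance is therefore at most $(1/5-1/9)\overline{a_i}=4\overline{a_i}/45$. By Eq. (S1), each term of the second sum is at most $(\overline{a_i}+\overline{a_j})/10$. Dividing by $\varepsilon_n''$ gives, to order $x^2$,

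$$\delta_\parallel\le x^2\Big\{\frac{2N_c}{15}+\frac{3(N_c-1)}{5}\Big\}=\frac{11N_c-9}{15}\,x^2. \qquad (S14)$$

Every step is an equality when the $N_c$ dipoles of a region share one axis, have random signs, and reverse together. The bound is therefore sharp. With $x^2=3v/V_E$, it implies $N_cv\ge(5/11)\,\delta_\parallel V_E$.
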